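\documentclass[12pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bN{\mathbb N}\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}\def\bR{\mathbb R}
\def\bE{\mathbb E}\def\bP{\mathbb P}
\def\ba{\mathbf a}\def\bt{\mathbf t}\def\bu{\mathbf u}\def\bv{\mathbf v}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}\def\bxi{\boldsymbol\xi}
\def\cC{\mathcal C}\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\cU{\mathcal U}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fd{\mathfrak d}\def\fe{\mathfrak e}
\def\eps{\varepsilon}\def\lam{\lambda}\def\ome{\omega}
\def\vac{\mathrm{vac}}\def\rd{\,\mathrm d}

\title{Velani's conjecture for self-similar measures}
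\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow and Yu recently settled Velani's conjecture, obtaining a zero--one law for $\|p^k\bx\|<\psi(k)$ when $\bx$ is sampled from a missing-digit measure in a prime base. We extend the law, with an asymptotic count of solutions, to every affinely irreducible self-similar measure on $\bR^d$ that satisfies a non-resonance condition and a non-Liouville condition. No parameter has to be algebraic, and rotations and overlaps are arbitrary. Counterexamples show that neither condition can be omitted. For homotheties with a common ratio $r$, and integer $p$, we need only $\log|r|/\log p\notin\bQ$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mahler, Velani, and self-similar measures}

Mahler \cite{Mah} raised the problem of approximating points of the middle-third Cantor set by rationals. The generic rate was found by B\'enard--He--Zhang \cite{BHZ} for unrestricted denominators, and by Levesley--Salp--Velani \cite{LSV} for powers of three. For powers of two, Velani predicted that the Cantor measure obeys the same zero--one law as Lebesgue measure. After partial results in \cite{ABCY, ACY, Bak, Ban, DLWW}, this was confirmed in \cite{CY}. We write $\|\cdot\|$ for the supremum distance to $\bZ^d$.

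\begin{thm}[Chow--Yu]\label{CYthm}
Let $\mu$ be an affinely irreducible missing-digit measure on $[0,1]^d$ whose base is a prime $q\ge3$, and let $p\ge2$ be an integer coprime to $q$. If $\psi$ is non-increasing, then $\|p^k\bx\|<\psi(k)$ has infinitely many solutions for $\mu$-almost no or $\mu$-almost all $\bx$, according as $\sum_k\psi(k)^d$ converges or diverges.
\end{thm}

Chow and Yu ask \cite[\S1.4]{CY} what happens for composite bases and for general self-similar measures. On the line, Pollington--Velani--Zafeiropoulos--Zorin \cite{PVZZ} obtained the law whenever $\hat\mu(\xi)\ll(\log|\xi|)^{-A}$ with $A>2$. However, the Fourier transform of a self-similar measure may fail to decay, or may decay arbitrarily slowly \cite{BB}.

Throughout, we fix similarities
\[
f_i(\bx)=r_iO_i\bx+\bv_i\qquad(1\le i\le m)
\]
of $\bR^d$, with $0<r_i<1$ and $O_i$ orthogonal, and weights $w_i>0$ with sum $1$. The \emph{self-similar measure} is the probability measure $\mu=\sum_iw_if_i\mu$. We always assume that it is \emph{affinely irreducible}, i.e.\ not supported on a proper affine subspace. No separation condition is imposed.

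Given a real number $p>1$, a function $\psi:\bN\to[0,1/2]$ and centres $\by_k\in\bR^d$, put
\[
R(N,\bx)=\#\{k\le N:\|p^k\bx-\by_k\|<\psi(k)\},\qquad
\Psi(N)=\sum_{k\le N}(2\psi(k))^d.
\]
We say that $(\mu,p)$ obeys \emph{Velani's law} if, for every non-increasing $\psi$ and every choice of centres, $\mu$-almost every $\bx$ satisfies
\[
R(N,\bx)=\begin{cases}
O_\bx(1),&\text{if }\sum_k\psi(k)^d<\infty,\\
(1+o(1))\Psi(N),&\text{if }\sum_k\psi(k)^d=\infty.
\end{cases}
\]

The system is \emph{diophantine} if, for some $C$, every non-zero number
\[
n_0\log p+n_1\log r_1+\dots+n_m\log r_m\qquad(n_i\in\bZ)
\]
has absolute value at least $(2+\max|n_i|)^{-C}$. It is \emph{resonant} if there are $\beta\in\bR$, $a_i\in\bQ$ and $b_i\in\bZ$ such that
\[
\log r_i=a_i\log p+b_i\beta\quad(1\le i\le m),\qquad\sum_iw_ib_i=0.
\]

\begin{thm}\label{MainThm}
Let $p>1$ be real, and let $\mu$ be an affinely irreducible self-similar measure on $\bR^d$. If the system is diophantine and non-resonant, then $(\mu,p)$ obeys Velani's law.
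\end{thm}

For a given $p$, both conditions hold for Lebesgue-almost every $(r_1,\dots,r_m)$, whatever the weights, rotations and translations. The diophantine condition is automatic when $p$ and the $r_i$ are algebraic, by Theorem \ref{BWthm} below. When all the $r_i$ equal $r$, non-resonance says that $\log r/\log p\notin\bQ$. Theorem \ref{MainThm} therefore contains Theorem~\ref{CYthm}.

For homotheties with a common ratio, we can dispense with the diophantine condition.

\begin{thm}\label{HomThm}
Let $p\ge2$ be an integer, and let $r$ be any real number with $0<|r|<1$ and $\log|r|/\log p\notin\bQ$. Let $\mu$ be an affinely irreducible self-similar measure for maps $f_i(\bx)=r\bx+\bv_i$. Then $(\mu,p)$ obeys Velani's law.
\end{thm}

One might hope that the law holds as soon as some $\log r_i/\log p$ is irrational. This is false.

\begin{thm}\label{Counter}
Let $\mu$ be the self-similar measure for $f_1(x)=r_1x$ and $f_2(x)=r_2x+1$. In each of the following cases, $\mu$-almost every $x$ satisfies $\|10^kx\|<k^{-2}$ infinitely often.
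\begin{enumerate}
\item[(a)] $(r_1,r_2,w_1)=(1/25,1/4,1/2)$. This system is diophantine.
\item[(b)] $(r_1,r_2,w_1)$ lies in a certain residual subset of
\[
\Omega=\{(r_1,r_2,w_1)\in(0,1)^3:r_1+r_2<1,\ r_1<w_1^4\}.
\]
These systems are non-resonant.
\end{enumerate}
\end{thm}

Thus neither condition can be deleted from Theorem \ref{MainThm}. The monotonicity of $\psi$ is also necessary in this generality, see Remark \ref{Mono}.

\subsection{Earlier and new methods}

Take $d=1$ for this discussion. One has to sum $|\hat\mu(p^kt)|$ over $k$ and $t$ of size about $Q$. Chow and Yu fix $t$ and follow the base-$q$ digits of $p^kt$ as $k$ varies, using Stewart's theorem and the order of $p$ modulo powers of $q$. These tools are unavailable when the contraction ratio is an arbitrary real number.

We fix $k$ and vary $t$. Self-similarity replaces $p^k$ by a number $\lam$ in a multiplicative progression of bounded rank. Call $\lam$ rich if $\hat\mu(\lam t)$ is non-negligible for $Q^\eta$ values of $t$. We combine the Erd\H os--Kahane count \cite{Erd, Kah} with a pigeonhole argument in the style of Pisot \cite{Pis} to show that rich numbers lie very near a $\bQ$-vector space of bounded dimension. As in Chang's work on generalised arithmetic progressions \cite{Cha}, they can then be modelled by algebraic numbers of bounded degree. Sets of such numbers have large product sets, so a multiplicative progression contains few of them.

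\subsection{Average Fourier decay}

The outcome is the following estimate.

\begin{thm}\label{Avg}
Under the hypotheses of Theorem \ref{MainThm}, there is $c>0$ such that
\[
\sum_{Q<k\le2Q}\ \sum_{\bt\in\cT}|\hat\mu(p^k\bt)|\ll Q^{-c}(Q+\#\cT)
\]
for all $Q\in\bN$ and all sets $\cT$ of non-zero integer vectors of length at most $Q^2$.
\end{thm}

For a single $\bt$, the bound of \cite{CY} for missing-digit measures is stronger. In the critical range $\#\cT\approx Q$, we save a power of $Q$ where they save $Q^{c/\log\log Q}$.

\subsection{Open problems}

We do not determine which resonant systems obey Velani's law. Nor do we know whether Theorem \ref{HomThm} remains true if the maps share a rotation of infinite order. Only the case in which $\log r/\log p$ is a Liouville number is at issue there.

\subsection*{Notation}

We write $|\cdot|$ for the Euclidean and operator norms, and $h$ for the absolute logarithmic Weil height. The set of products of $n$ elements of $\cX$ is $\cX^{(n)}$. Our convention is $\hat\mu(\bxi)=\int e^{-2\pi i\bxi\cdot\bx}\rd\mu(\bx)$. Implied constants may depend on the system, on $p$, and on parameters described as fixed.

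\section{Preparation}

\subsection{Coding}

Let $\ome_1,\ome_2,\dots$ be independent letters with law $(w_i)$. The point $\bx=\lim f_{\ome_1}\circ\dots\circ f_{\ome_n}(0)$ has law $\mu$. A word $\bu$ defines a composition $f_\bu$, with linear part $U_\bu=r_\bu O_\bu$. Let $\ome|n$ be the prefix of length $n$. For $0<\rho<1$, let $\ome[\rho]$ be the shortest prefix $\bu$ with $r_\bu\le\rho$, so that $r_\bu\ge r_{\min}\rho$. Given $\ome[\rho]=\bu$, the law of $\bx$ is $f_\bu\mu$. Hence
\begin{equation}\label{stop}
|\hat\mu(\bxi)|\le\bE|\hat\mu(U_{\ome[\rho]}^T\bxi)|.
\end{equation}

It is standard that, for some $\alpha>0$,
\begin{equation}\label{frost}
\Theta(\rho):=\sup_\bx\mu(B(\bx,\rho))\ll\rho^\alpha.
\end{equation}
Indeed, two words of some common length $n$ map the support to disjoint sets. A small ball misses one of these, so $\Theta(\rho)\le(1-w_{\min}^n)\Theta(\rho r_{\min}^{-n})$ for small $\rho$.

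\subsection{The energy of a frequency}\label{energy}

Call the system \emph{tame} if the group generated by the $O_i$ has an abelian subgroup of finite index. We assume this here and in \S\ref{counting}.

The fixed points of the maps $f_\bu$ are dense in the support of $\mu$, so $d+1$ of them are affinely independent. Replace the corresponding maps by high powers whose linear parts commute, and compose them in the $d+1$ cyclic orders. The translation parts of these compositions are close to the chosen fixed points. We obtain a set $\cC$ of words, with a common length $n_0$ and a common linear part, whose translation parts affinely span $\bR^d$. Choose a basis $\ba_1,\dots,\ba_d$ from among the differences of these translations.

We now use a disintegration of the type introduced in \cite{GSSY}. Cut $\ome$ into blocks of length $n_0$. Condition on the positions of the blocks that lie in $\cC$, and on the values of all other blocks. Then $\bx$ is a constant plus $\sum_nV_n\bz_n$, where $V_n$ is the linear part of the prefix preceding the $n$th block in $\cC$, and the translations $\bz_n$ are independent and identically distributed. For some $c_0>0$,
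\[
|\bE e^{2\pi i\bxi\cdot\bz_1}|^2=\bE\cos(2\pi\bxi\cdot(\bz_1-\bz_2))\le1-2c_0\sum_{j\le d}\|\bxi\cdot\ba_j\|^2.
\]
Consequently,
\begin{equation}\label{Ebound}
|\hat\mu(\bxi)|\le\bE e^{-E(\bxi)},\qquad\text{where}\quad E(\bxi)=c_0\sum_n\sum_{j\le d}\|\bxi\cdot V_n\ba_j\|^2.
\end{equation}
We call the random function $E$ the \emph{energy}.

Let $g\ge2$ be a parameter. The \emph{scale} of $\bxi\ne0$ is the integer $s$ with $g^{s-1}<|\bxi|\le g^s$. Put $a_0=2\max|\ba_j|$, and let $E_s$ be the part of $E$ coming from those $n$ with
\[
g^{-s-1}<a_0|V_n|\le g^{-s}.
\]
The scale $s$ is \emph{vacant} if there is no such $n$. The function $E_s^{1/2}$ is even and subadditive. There is $\kappa=\kappa(g)>0$ such that
\begin{equation}\label{kappa}
E_s(\bxi)\ge4\kappa\quad\text{if $\bxi$ has scale $s$ and $s$ is not vacant},
\end{equation}
because the relevant numbers $|\bxi\cdot V_n\ba_j|$ are at most $1/2$, and one of them is $\gg g^{-2}$.

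Let $g$ and $s$ be large. Reveal blocks until the ratio of the prefix is at most $g^{-s}/a_0$. This decides which smaller scales are vacant, and $s$ can only be vacant if the next $\gg\log g$ blocks all avoid $\cC$. Therefore
\begin{equation}\label{vacant}
\bP(\text{$n$ given large scales are all vacant})\le q(g)^n,\qquad\text{where }q(g)\to0\text{ as }g\to\infty.
\end{equation}

When $f_i(\bx)=r\bx+\bv_i$ with $0<r\le1/2$, we instead let $\cC$ be the whole alphabet. The $V_n$ are then the powers of $r$, the energy is deterministic, and $E(r\bxi)\le E(\bxi)$. If moreover $g=1/r$, then for large $s$ the scale $s$ is not vacant and
\begin{equation}\label{shift}
E_s(r\bxi)=E_{s+1}(\bxi).
\end{equation}

\subsection{Counting frequencies of small energy}\label{counting}

Write $\vac(S)$ for the number of vacant scales in a finite set $S\subset\bZ$, and put
\[
\Lambda(y,n)=y\log(2+n/y).
\]
This is increasing in both variables and homogeneous of degree one. Constants $C_d$ depend only on $d$, whereas $C_g$ may depend on $g$ and on the system.

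\begin{lem}[Erd\H os--Kahane count]\label{EK}
Let $\cY\subset\bR^d$ be finite and non-empty. Suppose that all non-zero differences of elements of $\cY$ have their scales in $S$, and that $\sum_{s\in S}E_s(\bxi)\le y$ for all $\bxi\in\cY$. Then
\[
\log\#\cY\le C_g\Lambda(y,\#S)+C_d\vac(S)\log g.
\]
\end{lem}

\begin{proof}
Classify $\bxi\in\cY$ by the set $\{s\in S:E_s(\bxi)\ge\kappa\}$. This has at most $y/\kappa$ elements, so there are at most $\exp(C_g\Lambda(y,\#S))$ classes. By \eqref{kappa} and subadditivity, the scale of a difference within a class is either vacant or belongs to the classifying set.

It remains to note that a set whose differences have at most $j$ scales has at most $g^{C_dj}$ elements. To see this, let $s$ be the largest scale, split the set into at most $g^{C_d}$ pieces of diameter at most $g^{s-1}$, and use induction on $j$.
\end{proof}

\begin{lem}[Sums of frequencies]\label{Sums}
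Let $\cY_1,\dots,\cY_D\subset\bR^d$ be finite non-empty sets on which $\sum_{s_0<s\le s_1}E_s\le y$, and let $Z\ge2$. Suppose that
\[
g^{s_0}<\Bigl|\sum_{i\le D}(\bxi_i-\bxi_i')\Bigr|\le Zg^{s_1}
\]
for all distinct tuples $(\bxi_i),(\bxi_i')\in\prod_i\cY_i$. Let $S\subseteq(s_0,s_1]$ contain every scale up to $s_1$ of such a sum. Then
\[
\sum_{i\le D}\log\#\cY_i\le D+C_d\log Z+C_g\Lambda(Dy,\#S)+C_d\vac(S)\log g.
\]
\end{lem}

\begin{proof}
For independent random signs, the mean of $\|\sum\pm x_i\|^2$ is at most $\sum\|x_i\|^2$. Each tuple therefore admits signs with $\sum_{s\in S}E_s(\sum\pm\bxi_i)\le Dy$. One choice of signs works for a proportion at least $2^{-D}$ of the tuples. The resulting points are distinct, and their differences are sums of the displayed type. Split them into at most $Z^{C_d}$ sets of diameter at most $g^{s_1}$, and apply Lemma \ref{EK} to each.
\end{proof}

The next lemma lets us take $S$ small, however long $(s_0,s_1]$ may be.

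\begin{lem}[Linear forms use few scales]\label{Few}
Let $\lam_1,\dots,\lam_D$ be real $d\times d$ matrices, and let $H\ge5dD$ be an integer. Consider the non-zero vectors $\sum_i\lam_i\bt_i$ with $\bt_i\in\bZ^d$ and $|\bt_i|\le2H$. The logarithms of their lengths are covered by $4dD$ intervals of length $\log(3H)$.
\end{lem}

\begin{proof}
Otherwise there are $J=4dD$ such vectors $\bxi_j$ with $|\bxi_{j+1}|\ge3H|\bxi_j|$. The $H^J$ sums $\sum c_j\bxi_j$, with integers $0\le c_j<H$, are distinct. Each has the form $\sum\lam_i\bt_i$ with $|\bt_i|\le2JH^2$. Hence $H^{4dD}\le(16dDH^2+1)^{dD}$, which is false.
\end{proof}

\subsection{Inputs relating to algebraic numbers}

\begin{thm}[Baker--W\"ustholz \cite{BW}]\label{BWthm}
Let $\alpha_1,\dots,\alpha_n$ be positive algebraic numbers, and let $b_i$ be integers with $|b_i|\le B$, where $B\ge3$. If $\sum b_i\log\alpha_i\ne0$, then
\[
\log\Bigl|\sum_ib_i\log\alpha_i\Bigr|\ge-C\log B\prod_i\max\{1,h(\alpha_i)\},
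\]
where $C$ depends only on $n$ and the degrees of the $\alpha_i$.
\end{thm}

\begin{lem}[Algebraic specialisation]\label{Spec}
Given $n,N\in\bN$, there is $C_1$ with the following property. For any integer $H\ge2$ and any $\bz\in[-1,1]^N$, there is $\bz'\in\bR^N$ such that:
\begin{itemize}
\item each $z_i'$ is algebraic of degree at most $C_1$, with $h(z_i')\le C_1\log H$ and $|z_i-z_i'|\le1/H$;
\item $P(\bz')=0$ for every integer polynomial $P$ of degree at most $n$, with coefficients bounded by $H$, for which $|P(\bz)|\le H^{-C_1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $J$ be the dimension of the space of polynomials of degree at most $n$. Given such polynomials $P_1,\dots,P_J$, let $\sigma$ be the minimum of $\sum P_j^2$ on the cube $\prod_i[m_i/H,(m_i+1)/H]$, and let $\bz'$ be the lexicographically first minimiser. Regard $\sigma$ and the $z_i'$ as functions of $H$, the $m_i$ and the coefficients.

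By the Tarski--Seidenberg theorem, the graph of each function is defined by sign conditions on finitely many integer polynomials. Its fibres are single points, so each value is a root of one of these polynomials that remains non-zero after the parameters are substituted. For integer parameters bounded by $H$, the numbers $\sigma$ and $z_i'$ are thus roots of non-zero integer polynomials of degree $O(1)$ with coefficients $H^{O(1)}$. In particular, $\sigma=0$ or $\sigma>JH^{-2C_1}$, if $C_1$ is large.

Now take a cube containing $\bz$, and take $P_1,\dots,P_J$ from among the polynomials in the statement so as to span all of them. Then $\sigma=0$.
\end{proof}

The following bound is due to Bourgain--Konyagin--Shparlinski \cite{BKS} over $\bQ$, and to Bourgain--Garaev--Konyagin--Shparlinski \cite{BGKS} in general. We recall the argument.

\begin{lem}[Product sets]\label{Prod}
Fix $C$ and $n$. Let $\cX$ be a set of non-zero numbers of height at most $C\log Q$ in a number field of degree at most $C$. Then $\#\cX^{(n)}\ge(\#\cX)^nQ^{-o(1)}$, uniformly as $Q\to\infty$.
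\end{lem}

\begin{proof}
It suffices to show that $\#(\cX\cY)\ge Q^{-O(\eps)}\#\cX\,\#\cY$ for two such sets and any fixed $\eps>0$. By Northcott's theorem, each unit cube in logarithmic space contains $O(1)$ units, so $Q^{o(1)}$ units have height $O(\log Q)$. We may therefore replace numbers by fractional ideals $\fa/\fa'$ in lowest terms. Here $\fa,\fa'$ have norms $Q^{O(1)}$, and hence $Q^{o(1)}$ divisors.

Choose $\fd,\fd'$ to maximise $\mathrm N(\fd\fd')^\eps\,\#\{\fa/\fa'\in\cX:\fd\mid\fa,\ \fd'\mid\fa'\}$. Pass to this subset and divide by $\fd/\fd'$, at the cost of a factor $Q^{O(\eps)}$. For any $\fe,\fe'$, the proportion of elements with $\fe\mid\fa$ and $\fe'\mid\fa'$ is now at most $\mathrm N(\fe\fe')^{-\eps}$.

Given $\fb/\fb'\in\cY$, the pair $\fe=(\fa,\fb')$, $\fe'=(\fa',\fb)$ takes $Q^{o(1)}$ values. Thus $\mathrm N(\fe\fe')\le Q^\eps$ for at least half of the $\fa/\fa'$. The product of the two fractions, together with $\fe\fe'$, determines $\fa\fb$ and $\fa'\fb'$. Each product therefore arises from $Q^{O(\eps)}$ of these pairs.
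\end{proof}

\section{Main technical estimate}

Fix $\tau\in(0,1/4]$, and let $Q$ be a large integer. Put
\[
L=\log Q,\qquad X=\exp(Q^\tau),\qquad\cT_Q=\{\bt\in\bZ^d:0<|\bt|\le Q^2\}.
\]
For $Q<k\le2Q$ and $\cT\subseteq\cT_Q$, define
\[
\bu_k=\ome[Xp^{-k}],\qquad\lam_k=p^kU_{\bu_k}^T,\qquad
\Sigma(\cT)=\sum_{Q<k\le2Q}\ \sum_{\bt\in\cT}|\hat\mu(\lam_k\bt)|.
\]

\begin{thm}\label{Tech}
\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem \ref{MainThm}, there is $c>0$ such that $\bE\Sigma(\cT)\ll Q^{-c}(Q+\#\cT)$ for all $\cT\subseteq\cT_Q$.
\item[(b)] Let $p\ge2$ be an integer, and let $f_i(\bx)=r\bx+\bv_i$ with $r\in(0,1/2]$ transcendental. Then $\Sigma(\cT_Q)$, which is deterministic, is $o(Q)$.
\end{enumerate}
\end{thm}

Theorem \ref{Avg} follows from (a) and \eqref{stop}. Until \S\ref{rot} we assume that the system is tame.

Let $\Gamma$ be the set of numbers $p^k\prod r_i^{n_i}$ in $[r_{\min}X,X]$ whose exponents are integers in $[0,Q^2]$. Then $|\lam_k|\in\Gamma$, and
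\begin{equation}\label{growth}
\#\Gamma^{(n)}\ll_nQ^{2m+2}.
\end{equation}

Given $\delta>0$, take $g$ so large that $q(g)^\delta\le1/4$. Let $s^*$ be the scale of $X$, and put $\ell=\lceil L/\log g\rceil$, so that $Q\le g^\ell\le gQ$. The \emph{stretches} are the sets of scales
\[
I_j=(s^*-(j+1)\ell,\ s^*-j\ell],
\]
where $j$ will always be bounded. A stretch is \emph{thin} if it contains more than $\delta\ell$ vacant scales. By \eqref{vacant},
\begin{equation}\label{thin}
\bP(\text{$J$ given stretches are thin})\le(2^\ell q(g)^{\delta\ell})^J\le Q^{-J/\log_2g}.
\end{equation}
When $E$ is deterministic, the exceptional events below are empty.

\subsection{Rich similarities}

Put $A=2d+1$. A linear similarity $\lam$ with $|\lam|\le X$ is \emph{$\eta$-rich} if $E(\lam\bt)\le AL$ for at least $Q^\eta$ vectors $\bt\in\cT_Q$. Write $x_\lam=|\lam|^2/X^2$.

\begin{prop}[Algebraic models]\label{Model}
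Fix $\eta>0$ and $n,B\in\bN$. Outside an event of probability $O(Q^{-A})$, every finite set $\cR$ of $\eta$-rich similarities has a subset $\cR'$, with $\#\cR'\ge\frac9{10}\#\cR$, that admits a map $\lam\mapsto\beta_\lam$ into a real number field of degree $O(1)$ such that:
\begin{enumerate}
\item[(i)] $h(\beta_\lam)\ll L$ and $|\beta_\lam-x_\lam|\le Q^{-B}$;
\item[(ii)] every equality between two products of $n$ of the $x_\lam$, with $\lam\in\cR'$, also holds for the $\beta_\lam$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\delta$ small in terms of $\eta$ and $d$, then $g$ as above, and then $\eps$ small in terms of $\eta$ and $g$. Put $J=\lceil A\log_2g\rceil$ and $N=J+\lceil20A/\eps\rceil$. Let $1=K_0<K_1<\dots<K_N$ be integers, each sufficiently large in terms of its predecessor. None of these parameters depends on $Q$.

\emph{Choice of a window.} For $0\le i<N$, the $i$th \emph{window} is the union of the $I_j$ with $K_i\le j<K_{i+1}$. By \eqref{thin}, outside an event of probability $O(Q^{-A})$, at least $20A/\eps$ windows contain no thin stretch.

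Pick $\lam\in\cR$ uniformly, and then pick $\bt\in\cT_Q$ uniformly subject to $E(\lam\bt)\le AL$. For one of those windows, say
\[
(s_0,s_1]=(s^*-K'\ell,\ s^*-K\ell],\qquad K=K_i,\quad K'=K_{i+1},
\]
the mean of $\sum_{s_0<s\le s_1}E_s(\lam\bt)$ is at most $\eps L/20$. Two applications of Markov's inequality give a set $\cR'$ of the required size and, for each $\lam\in\cR'$, a set $\cT_\lam\subseteq\cT_Q$ with
\[
\#\cT_\lam\ge Q^\eta/2,\qquad\sum_{s_0<s\le s_1}E_s(\lam\bt)\le\eps L\quad(\bt\in\cT_\lam).
\]

\emph{Linear relations.} Call $\lam^{(1)},\dots,\lam^{(D)}\in\cR'$ \emph{free} if $|\sum\lam^{(j)}\bt_j|>g^{s_0}$ whenever the $\bt_j\in\bZ^d$ are not all zero and $|\bt_j|\le2Q^2$. Suppose that there is a free tuple of a fixed length $D$, and apply Lemma \ref{Sums} to the sets $\lam^{(j)}\cT_{\lam^{(j)}}$. We may take $Z=Q^{K+3}$. By Lemma \ref{Few} with $H=Q^2$, we may take $S$ to be a union of at most $16dD$ stretches from the window. Hence
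\[
D(\eta L-1)\le D+C_d(K+3)L+C_gDL\,\Lambda(\eps,32d)+32dC_d\delta DL.
\]
By the choice of $\delta$ and $\eps$, each of the last two terms is at most $\eta DL/4$. For large $Q$, the inequality fails when $D=D_0:=\lceil4C_d(K+3)/\eta\rceil$. Free tuples therefore have length less than $D_0$. The key point is that $D_0$ does not depend on $K'$.

Take a free tuple of maximal length $D$. Appending any $\lam\in\cR'$ destroys freeness, so
\[
\Bigl|\lam\bt-\sum_{j\le D}\lam^{(j)}\bt_j\Bigr|\le g^{s_0}\le gXQ^{-K'}
\]
for some integer vectors of length at most $2Q^2$, with $\bt\ne0$. Let $\bz$ list the entries of the matrices $X^{-2}(\lam^{(j)})^T\lam^{(j')}$, all of which lie in $[-1,1]$. Comparing squared lengths gives
\begin{equation}\label{linear}
c_\lam x_\lam=\Phi_\lam(\bz)+O(Q^{2-K'}).
\end{equation}
Here $c_\lam=|\bt|^2$ is an integer in $[1,4Q^4]$, and $\Phi_\lam$ is a linear form with integer coefficients bounded by $4Q^4$.

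\emph{Specialisation.} Apply Lemma \ref{Spec} to $\bz$, with $H=Q^{8n+B+5}$. Its constant $C_1$ is bounded in terms of $n,d$ and $D_0$, so we may suppose that
\[
K'\ge(8n+B+5)C_1+8n+3.
\]
Put $\beta_\lam=\Phi_\lam(\bz')/c_\lam$. Then (i) follows from \eqref{linear}. Suppose that $\prod x_\lam=\prod x_{\lam'}$, with $n$ factors on each side. The integer polynomial
\[
P=\prod c_{\lam'}\prod\Phi_\lam-\prod c_\lam\prod\Phi_{\lam'}
\]
has coefficients $O(Q^{8n})$, and $P(\bz)\ll Q^{8n+2-K'}$ by \eqref{linear}. Thus $P(\bz')=0$, which is (ii).
\end{proof}

\subsection{Frequencies of very small energy}

Call $(\lam,\bt)$ an \emph{$\eps$-low pair} if $\lam$ is a linear similarity with $|\lam|\in\Gamma$, if $\bt\in\cT_Q$, and if $E(\lam\bt)\le\eps L$.

\begin{lem}\label{Low}
Fix $\eta>0$ and $B\in\bN$. For any sufficiently small fixed $\eps>0$, the following holds outside an event of probability $O(Q^{-\eps})$. Each $\lam$ belongs to at most $Q^\eta$ of the $\eps$-low pairs, and the values of $|\lam|$ in these pairs are covered by at most $Q^\eta$ intervals of length $XQ^{-B}$.
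\end{lem}

\begin{proof}
Fix an integer $n>(4m+6)/\eta$, and put $K=4n+B+1$. Choose $\delta$ small in terms of $K,\eta,d$, then $g$, and then $\eps$. By \eqref{thin}, we may suppose that no $I_j$ with $-3\le j<K$ is thin. Apply Lemma \ref{EK} to a maximal subset of
\[
\{\bxi:|\bxi|\le Q^2X,\ E(\bxi)\le\eps L\}
\]
whose mutual distances exceed $g^{s^*-K\ell}$. It shows that this set is covered by at most $Q^{\eta/2}$ balls of radius $gXQ^{-K}$. For a given $\lam$, each ball contains at most one point $\lam\bt$. This proves the first assertion.

Fix a ball, and let $\cN$ be the set of integers $|\bt|^2$ arising from low pairs with $\lam\bt$ in it. For these pairs, $|\lam|^2|\bt|^2$ is constant up to a factor $1+O(Q^{-K})$. Thus $|\bt|^2$ determines $|\lam|$ to within $O(XQ^{-K})$. Also, a product of $n$ values of $|\lam|$ determines the corresponding product of values of $|\bt|^2$, since the latter is an integer of size at most $Q^{4n}$. By \eqref{growth}, we have $\#\cN^{(n)}\ll Q^{2m+2}$. Lemma \ref{Prod} now gives $\#\cN\le Q^{\eta/2}$.
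\end{proof}

\subsection{Proof of Theorem \ref{Tech}(a) for tame systems}

Non-resonance enters only through the bound
\begin{equation}\label{green}
\sum_{Q<k\le2Q}\bP(|\lam_k|=y)\ll L\qquad(y>0).
\end{equation}
To prove it, view $\log r_{\ome|n}$ as a random walk in $\bR/\bQ\log p$. The steps generate a group isomorphic to some $\bZ^s$. The left side of \eqref{green} is at most the expected number of visits to the class of $\log y$ by time $Q^2$. If the mean step is non-zero in $\bR^s$, then the walk is transient and this number is $O(1)$. If the mean step is zero, then $s\ge2$ by non-resonance, and the steps affinely span $\bR^s$. The probability of being at a given point at time $n$ is then $O(n^{-s/2})$, see \cite[\S7]{Spi}, and \eqref{green} follows.

By the diophantine condition, we can fix $B$ so that distinct elements of $\Gamma$ are at least $XQ^{1-B}$ apart. Take $\eps\le1/2$ from Lemma \ref{Low} with $\eta=1/4$, and let $\mathcal B_1$ be the exceptional event. Apply Proposition \ref{Model} with $\eta=\eps/2$ and $n>(4m+6)/\eps$, and let $\mathcal B_2$ be the exceptional event.

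Outside $\mathcal B_2$, at most $Q^{\eps/2}$ elements of $\Gamma$ are norms of $(\eps/2)$-rich similarities. Indeed, let $\cR$ contain one rich similarity for each such norm. By (i), the $\beta_\lam$ are distinct and non-zero. By (ii) and \eqref{growth}, they have $O(Q^{2m+2})$ products of length $n$. Lemma \ref{Prod} gives $(\#\cR)^n\le Q^{2m+2+o(1)}$, as required.

Now take $E$ to be independent of $\ome$. By \eqref{Ebound},
\[
\bE\Sigma(\cT)\le\bE\sum_{Q<k\le2Q}\ \sum_{\bt\in\cT}e^{-E(\lam_k\bt)}.
\]
There are $O(Q^A)$ terms. The event $\mathcal B_2$, and the terms with energy above $AL$, therefore contribute $O(1)$.

Condition on a realisation of $E$ outside $\mathcal B_2$. By \eqref{green}, the expected number of $k$ with $\lam_k$ rich is $O(Q^{\eps/2}L)$. The expected number of terms with energy at most $AL$ is thus $O(Q^{\eps/2}L(Q+\#\cT))$. Hence the event $\mathcal B_1\setminus\mathcal B_2$, and the terms with energy in $(\eps L,AL]$, contribute
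\[
O(Q^{-\eps/2}L(Q+\#\cT)).
\]
Finally, outside $\mathcal B_1$, low pairs involve at most $Q^{1/4}$ elements of $\Gamma$. By Lemma \ref{Low} and \eqref{green}, they contribute $O(Q^{1/2}L)$. This proves (a), with $c=\eps/3$.

\subsection{General rotations}\label{rot}

Let $G$ be the closure of the group generated by the $O_i$. Let $G^0$ be its identity component, and let $\cZ$ be the centre of $G^0$. Let $W$ be the space of vectors fixed by the commutator subgroup of $G^0$. Then $G$ preserves $W$, and acts on it through a virtually abelian group. We may suppose that $W\ne\bR^d$. Let $\pi$ be the orthogonal projection onto $W^\perp$.

We need two known results.

\begin{thm}[Varj\'u {\cite[Corollary 7]{Var}}]\label{Varju}
Let $\nu$ be a probability measure on a compact Lie group with semisimple identity component, and let $\tilde\nu$ be its image under inversion. Suppose that the support of $\tilde\nu*\nu$ generates a dense subgroup. Then there are $c,C>0$ such that
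\[
\|\nu*\varphi\|_2\le1-c\log^{-C}(2+\|\varphi\|_{\mathrm{Lip}})
\]
for all Lipschitz functions $\varphi$ of mean zero with $\|\varphi\|_2=1$.
\end{thm}

\begin{thm}[Khalil \cite{Kha}, Banaji--Yu {\cite[Theorem 3.10]{BY}}]\label{Flat}
Let $\mu$ be an affinely irreducible self-similar measure. For every $\delta>0$ there is $\eps>0$ such that $\{|\bxi|\le H:|\hat\mu(\bxi)|>H^{-\eps}\}$ has volume $O(H^\delta)$, for $H\ge1$.
\end{thm}

\begin{lem}\label{Decay}
For any fixed $B$, we have $\hat\mu(\bxi)\ll(\log|\pi\bxi|)^{-B}$ when $|\pi\bxi|\ge2$.
\end{lem}

\begin{proof}
We first show that there is $c_1\in(0,1]$ such that, for any fixed $C$,
\begin{equation}\label{noncon}
\bP(|O_{\ome|n}^T\bv-\bv'|\le\rho)\ll n^{1/2}\rho^{c_1}\qquad(n^{-C}\ll\rho\le1),
\end{equation}
uniformly over unit vectors $\bv\in W^\perp$ and $\bv'\in\bR^d$.

Define $\Pi(\bv)=\int_\cZ(z\bv)(z\bv)^T\rd z$. The function $\gamma\mapsto\Pi(\gamma\bv)$ factors through $G/\cZ$. Suppose that it is constant on $G^0$. Then the image of $\Pi(\bv)$, which is the span of $\cZ\bv$, is $G^0$-invariant. Its complexification is a sum of distinct characters of $\cZ$, so $G^0$ acts on it diagonally. This forces $\bv\in W$, a contradiction.

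By compactness, on each component of $G$, some entry of $\Pi(\gamma\bv)-\Pi(\bv')$ has supremum norm $\gg1$. These entries are quadratic polynomials in $\gamma$, and $G^0$ is a product of finitely many circle subgroups. The standard sublevel set estimate for trigonometric polynomials of bounded degree therefore shows that
\[
\{\gamma:|\Pi(\gamma\bv)-\Pi(\bv')|\le\rho\}
\]
has Haar measure $O(\rho^{c_1})$. Hence the indicator of $|\gamma\bv-\bv'|\le\rho$ has a majorant $\varphi:G/\cZ\to[0,1]$ with mean $O(\rho^{c_1})$ and Lipschitz norm $O(1/\rho)$.

Consider the lazy walk on $G/\cZ$, which stays put with probability $1/2$ and moves by $O_i^T$ with probability $w_i/2$. Theorem \ref{Varju} applies to it. Convolution does not increase Lipschitz norms, so after $(\log(2/\rho))^{O(1)}$ steps the average of $\varphi$ is within any prescribed power of $\rho$ of its mean in $L^2$, and hence within $O(\rho)$ uniformly. In $2n$ steps, the lazy walk moves exactly $n$ times with probability $\gg n^{-1/2}$. This proves \eqref{noncon}.

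Next, Theorem \ref{Flat} provides $j\in\bN$ with $\int_{|\bxi|\le4H}|\hat\mu|^{2j}\ll H^{c_1/4}$. The function $|\hat\mu|^{2j}$ is the Fourier transform of a positive measure. Its integral against a translate of $\mathbf1_{B(0,2H)}*\mathbf1_{B(0,2H)}$ is thus largest when the translation is zero. The same bound therefore holds on every ball of radius $2H$. As $\hat\mu$ is Lipschitz, there is $\eps>0$ such that, in any ball of radius $H$, the set where $|\hat\mu|>H^{-\eps}$ is covered by $O(H^{c_1/2})$ unit balls.

Finally, let $N=\log|\pi\bxi|$ be large, and put $H=N^C$ and $\bu=\ome[H/|\pi\bxi|]$. The word $\bu$ has length $n\asymp N$. Finitely generated virtually abelian groups have polynomial growth, so $(n,r_\bu,O_\bu|_W)$ takes $N^{O(1)}$ values, with an exponent independent of $C$. Each value confines $U_\bu^T\bxi$ to a ball of radius $H$. For each value, \eqref{noncon} bounds the probability that it occurs and that $U_\bu^T\bxi$ lies in a given unit ball by $O(N^{1/2}H^{-c_1})$. By \eqref{stop},
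\[
\hat\mu(\bxi)\ll H^{-\eps}+N^{O(1)}H^{-c_1/2},
\]
and it remains to take $C$ large.
\end{proof}

We can now finish the proof of (a). By Lemma \ref{Decay}, the $\bt$ with $|\pi\bt|\ge X^{-1/2}$ contribute $O(1)$. For the others, let $\lam_k'$ be defined like $\lam_k$, with $\tau/2$ in place of $\tau$. By \eqref{stop}, we have $\bE|\hat\mu(\lam_k\bt)|\le\bE|\hat\mu(\lam_k'\bt)|$.

Form an auxiliary system with letters $(i,\bz)$, where $\bz$ is chosen uniformly from a finite set that affinely spans $W^\perp$. The corresponding map acts on $W$ as the projection of $f_i$, and on $W^\perp$ as $\bx\mapsto r_i\bx+\bz$. This system is tame, diophantine and non-resonant. Its measure $\tilde\mu$ is affinely irreducible, since the affine hull of its support projects onto $W$ and is invariant under translation by $W^\perp$.

The Fourier transforms of $\mu$ and $\tilde\mu$ agree on $W$, as do $\lam_k'$ and its analogue $\tilde\lam_k'$. So, if $|\pi\bt|<X^{-1/2}$, then
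\[
\hat\mu(\lam_k'\bt)=\hat{\tilde\mu}(\tilde\lam_k'\bt)+O(X^{-1/4}).
\]
The tame case, applied to $\tilde\mu$, completes the proof of (a).

\subsection{Proof of Theorem \ref{Tech}(b)}

Put $\theta=1/r$. The $\lam_k=p^k\theta^{-n_k}$ are now scalars in $[rX,X]$.

\begin{lem}\label{NoRich}
Fix $\eta>0$. For large $Q$, no $\lam\in[rX,X]$ is $\eta$-rich.
\end{lem}

\begin{proof}
If $\lam$ is rich, then so is $r^i\lam$ for $0\le i<\lfloor L\rfloor$. Apply Proposition \ref{Model} to these, with $n=3$ and with $B$ so large that $Q^{-B}=o(r^{2L})$. We obtain non-zero models $\beta_i$ for at least nine tenths of the indices. Every positive $j\le\lfloor L\rfloor/2$ is a difference of two such indices. Choose one representation, and put $\gamma_j=\beta_{i+j}/\beta_i$.

By (ii), we have $\gamma_{j+1}=\gamma_j\gamma_1$. Hence $jh(\gamma_1)=h(\gamma_j)\ll L$, and so $h(\gamma_1)\ll1$. By Northcott's theorem, $\gamma_1$ lies in a finite set of algebraic numbers that does not depend on $Q$. But $\gamma_1=r^2+o(1)$ by (i), and $r$ is transcendental.
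\end{proof}

From now on, we use the lemmas of \S\ref{counting} with $g=\theta$, and no scale that arises is vacant. Let $a\le Q$ be the least positive integer for which
\begin{equation}\label{ab}
|a\log p-b\log\theta|\le X^{-1/2}
\end{equation}
for some $b\in\bN$, and put $a=Q$ if there is none. It suffices to treat sequences of $Q$ along which $\log a/\log Q$ converges.

\medskip\noindent\textbf{Case: $a>Q^{3\eta}$ for a fixed $\eta\in(0,1/4)$.}
Apply Lemma \ref{Low} with $B=3$ and a small $\eps$. By Lemma \ref{NoRich}, the pairs that are not $\eps$-low contribute $O(Q^{1-\eps/2})$ to $\Sigma(\cT_Q)$. We count the low pairs $(\lam_k,\bt)$ with $\lam_k$ in one of the intervals of Lemma \ref{Low}.

Any two such indices satisfy $(k-k')\log p-(n_k-n_{k'})\log\theta\ll Q^{-3}$. The determinant of any two of the integer vectors $(k-k',n_k-n_{k'})$ is then $O(Q^{-2})$, and hence zero. Unless there is only one index, these vectors are multiples of a primitive vector $(a',b')\in\bN^2$. Put $\Delta=|a'\log p-b'\log\theta|$.

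If $\Delta\le X^{-1/2}$, then $a'>Q^{3\eta}$. In this case, and also when there is only one index, there are $O(Q^{1-3\eta})$ indices and $O(Q^{1-2\eta})$ pairs.

If $\Delta>X^{-1/2}$, consider the distance between the points $\lam_k\bt$ and $\lam_{k'}\bt'$ for distinct pairs. Up to constants, it lies between $X$ and $Q^2X$ if $\bt\ne\bt'$, and between $\Delta X$ and $Q^3\Delta X$ if $\bt=\bt'$. Only $O(L)$ scales occur. For small $\eps$, Lemma \ref{EK} therefore allows at most $Q^\eta$ pairs.

Summing over the intervals, we find $O(Q^{1-\eta})$ low pairs in all.

\medskip\noindent\textbf{Case: $a=Q^{o(1)}$.}
In \eqref{ab}, the integers $a\asymp b$ are coprime. They tend to infinity, because $\log\theta/\log p$ is irrational. Put
\[
\theta_0=p^{a/b}=\theta+O(X^{-1/2}),\qquad\nu=L/\log b\to\infty.
\]
For $J\in\bN$, the number $\theta_0^J$ is an algebraic integer, all of whose conjugates have the same modulus. Since its norm is rational, its degree is $\gg b/\gcd(J,b)$. That norm divides the lowest non-zero coefficient of any integer polynomial vanishing at $\theta_0^J$. Thus, for some $c_2>0$,
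\begin{equation}\label{nonzero}
P(\theta_0^{-J})\ne0\quad\text{if $0\ne P\in\bZ[z]$ has coefficients bounded by }e^{c_2Jb/\gcd(J,b)}.
\end{equation}

\emph{Step 1: an inequality.} Let $1\le J\ll L$. There are $\gg\nu$ integers $i$ for which $D=b^{2i}$ and $M=DJ$ satisfy $D\ge L$ and $b^2M\le Q^{\tau/2}$. For each of them, let $E^{(i)}$ be the sum of $E_s$ over $s^*-b^2M<s\le s^*-M$. These ranges are disjoint.

Let $\lam\in[rX,X]$, and let $\cU\ne\emptyset$ be a set of integer vectors of length at most $Q^3$, with $E^{(i)}(\lam\bt)\le y$ on $\cU$. Suppose that
\begin{equation}\label{indep}
\sum_{0\le j<D}(\bt_j-\bt_j')\theta_0^{-jJ}\ne0
\end{equation}
for all distinct tuples $(\bt_j),(\bt_j')\in\cU^D$. We claim that
\begin{equation}\label{key}
\log\#\cU\ll J+\Lambda(y,\min\{b^2J,L\}).
\end{equation}

After multiplication by $\theta_0^M$, each coordinate of \eqref{indep} is an algebraic integer of degree at most $b$, with conjugates $e^{O(M)}$. The vector therefore has length at least $e^{-O(bM)}$. This remains true with $\theta$ in place of $\theta_0$, since the error is $O(X^{-1/3})$.

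In view of \eqref{shift}, Lemma \ref{Sums} now applies to the sets $r^{jJ}\lam\,\cU$, with
\[
s_0=s^*-b^2M,\qquad s_1=s^*-2M,\qquad Z=e^{O(M)}.
\]
We have $\#S\le b^2M$ trivially, and may arrange that $\#S\ll DL$ by Lemma \ref{Few}. Dividing by $D$ gives \eqref{key}.

\emph{Step 2: two consequences.} First take $J=1$ and $\cU=\{\bt,2\bt,\dots,n\bt\}$, where $\bt\in\cT_Q$ and $n$ is a large constant. Then \eqref{indep} holds by \eqref{nonzero}, and \eqref{key} applies with any $y>n^2E^{(i)}(\lam\bt)$. It gives $\Lambda(y,b^2)\ge1$, whence $E^{(i)}(\lam\bt)\gg1/\log b$. Summing over $i$,
\begin{equation}\label{pointwise}
E(\lam\bt)\gg L/(\log b)^2\qquad(\bt\in\cT_Q).
\end{equation}

Next, one of any two consecutive integers $J$ has $\gcd(J,b)\le\sqrt b$. By \eqref{nonzero}, we can choose $J\asymp1+L/\sqrt b$ so that \eqref{indep} holds for every $\cU\subseteq\cT_Q$. Among the $\bt\in\cT_Q$ with $E(\lam\bt)\le y$, at least half satisfy $E^{(i)}(\lam\bt)\ll y/\nu$, for a suitable common $i$. Hence
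\begin{equation}\label{level}
\#\{\bt\in\cT_Q:E(\lam\bt)\le y\}\le\exp\bigl(O(J+\Lambda(y/\nu,L))\bigr).
\end{equation}

\emph{Step 3: conclusion.} Choose $y_0$ and $K$ as follows:
\[
\begin{array}{l|l|l}
\text{range}&y_0&K\\\hline
\log b\le L^{1/3}&L(\log b)^{-5/2}&\text{not needed}\\
L^{1/3}<\log b\le L/\sqrt{\log L}&(\log b)/(\log L)^2&L^2\\
\log b>L/\sqrt{\log L}&L/\nu^2&9
\end{array}
\]
In each range, $y_0/J\to\infty$ and $y_0\ge L/\nu^5$. For $y\ge y_0$, we thus have $\Lambda(y/\nu,L)\le(y/\nu)\log(2+\nu^6)$, and the right side of \eqref{level} is at most $e^{y/2}$. The terms of $\Sigma(\cT_Q)$ with energy above $y_0$ therefore contribute $O(Qe^{-y_0/2})=o(Q)$.

It remains to show that $o(Q)$ pairs $(k,\bt)$ have $E(\lam_k\bt)\le y_0$. In the first range there are none, by \eqref{pointwise}. In the other two, Lemma \ref{EK} covers the points $\lam_k\bt$ in question by
\[
\exp(O(\Lambda(y_0,KL)))=b^{o(1)}
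\]
balls of radius $XQ^{-K}$. Within a ball, $k$ determines $\bt$. Moreover,
\[
\lam_k=p^{j_k/b}(1+O(QX^{-1/2})),\qquad j_k=kb-n_ka.
\]
The $j_k$ lie in an interval of length $O(b)$. Each value determines $k$ modulo $a$, and so arises from $O(Q/b)$ indices. It suffices to show that a ball involves at most $b^{1/2+o(1)}$ values of $j_k$. Two pairs in the same ball satisfy
\begin{equation}\label{sameball}
2(j_k-j_{k'})\log p+b\log(|\bt|^2/|\bt'|^2)\ll bQ^{-K}.
\end{equation}

In the second range, Theorem \ref{BWthm} says that the left side of \eqref{sameball} is zero or has size at least $e^{-O(L^2)}$. As $Q^{-K}=e^{-L^3}$, it is zero. Thus $p^{2(j_k-j_{k'})/b}$ is rational, which leaves $O(1)$ values of $j_k$.

In the third range, let $\cN$ be the set of integers $|\bt|^2$ arising in the ball. By \eqref{sameball}, $|\bt|^2$ determines $j_k$, and $j_k+j_{k'}$ determines the integer $|\bt|^2|\bt'|^2\le Q^8$. So $\#\cN^{(2)}\ll b$, and the divisor bound yields
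\[
(\#\cN)^2\ll b\exp(O(L/\log L))=b^{1+o(1)}.
\]
This completes the proof of Theorem \ref{Tech}.

\section{Convergence theory}

We prove Theorems \ref{MainThm} and \ref{HomThm} together. In the latter, we may pass to an even iterate of the system and suppose that $0<r\le1/2$. If $r$ is algebraic then the hypotheses of Theorem \ref{MainThm} hold. One part of Theorem \ref{Tech} is thus always available.

Put $\tau=\min\{\alpha/(2d),1/4\}$, with $\alpha$ as in \eqref{frost}. Let $\sigma>0$ be a small constant, and let $\cT$ consist of the integer vectors with $0<|\bt|\le Q^{1/d+\sigma}$. From now on, $Q$ runs over large powers of two. Then
\begin{equation}\label{small}
\Sigma(\cT)=o(Q),\quad\text{both in mean and almost surely}.
\end{equation}
Indeed, in case (a) the mean is $O(Q^{1-c/2})$, so Markov's inequality and the Borel--Cantelli lemma apply. In case (b) the sum is deterministic.

\subsection{First moment}

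Suppose for now that
\begin{equation}\label{lower}
\psi(k)\ge\psi_0(k):=\tfrac12k^{-1/d-\sigma/2}.
\end{equation}
Fix a smooth, compactly supported function $\phi\ge0$ on $\bR^d$. For $Q<k\le2Q$, define
\[
F_k(\bx)=\sum_{\mathbf n\in\bZ^d}\phi\Bigl(\frac{p^k\bx-\by_k-\mathbf n}{\psi(k)}\Bigr),\qquad G_k=\bE(F_k\mid\bu_k).
\]
These are uniformly bounded, and we discard finitely many initial $k$.

By Poisson summation, $F_k$ is a Fourier series in $p^k\bx-\by_k$ with coefficients $\psi(k)^d\hat\phi(\psi(k)\bt)$. We integrate it against $f_{\bu_k}\mu$, using \eqref{lower} and the rapid decay of $\hat\phi$ to bound the tail. This gives
\begin{equation}\label{first}
\Bigl|G_k-\psi(k)^d\int\phi\Bigr|\ll\psi(Q)^d\Bigl(Q^{-1}+\sum_{\bt\in\cT}|\hat\mu(\lam_k\bt)|\Bigr).
\end{equation}
By monotonicity, $\sum_{Q<N}Q\psi(Q)^d\ll\Psi(N)$. Hence \eqref{small} and \eqref{first} yield
\begin{equation}\label{mean}
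\sum_{k\le N}\bE F_k\ll\Psi(N).
\end{equation}

\subsection{Proof of the convergent part}

Suppose that $\sum\psi(k)^d<\infty$. Replacing $\psi$ by $\max\{\psi,\psi_0\}$ preserves this and can only increase $R(N,\bx)$, so we may assume \eqref{lower}. Take $\phi\ge1$ on $[-1,1]^d$. By \eqref{mean}, the total number of solutions has finite expectation, and is therefore almost surely finite.

\section{Divergence theory}

Suppose that $\Psi(N)\to\infty$. Replacing $\psi$ by $\max\{\psi,\psi_0\}$ changes $\Psi$ by $O(1)$. By the convergent part, it almost surely changes $R(N,\bx)$ by $O_\bx(1)$. We may therefore assume \eqref{lower}. From \eqref{small} and \eqref{first}, we obtain
\begin{equation}\label{Gsum}
\sum_{k\le N}G_k=\Bigl(2^{-d}\int\phi+o(1)\Bigr)\Psi(N)\quad\text{almost surely}.
\end{equation}
It remains to control $Y_k=F_k-G_k$. Comparing an orbit with its conditional distributions is a device of Hochman and Shmerkin \cite{HS}. It is also akin to the localisation method of \cite{CY}.

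\subsection{Distant pairs}

Let $Q<k'\le2Q$ and $k\le k'-Q^{2\tau}$. Then $\bu_{k'}$ determines $\bu_k$, and hence $G_k$. The function $F_k$ has Lipschitz constant $O(p^kQ^2)$, and $\bu_{k'}$ determines $\bx$ to within $O(Xp^{-k'})$. Thus $Y_k$ is within $O(Q^{-3})$ of a function of $\bu_{k'}$. Since $\bE(Y_{k'}\mid\bu_{k'})=0$, we have $\bE Y_kY_{k'}\ll Q^{-3}$. The sum over all distant pairs is $O(1)$.

\subsection{Close pairs}

For any word $\bu$,
\begin{equation}\label{local}
\int F_{k'}\rd(f_\bu\mu)\ll\psi(k')^\alpha\bigl(1+(p^{k'}r_\bu)^{-\alpha}\bigr).
\end{equation}
If $p^{k'}r_\bu\le1$, this follows from \eqref{frost}, since the support of $f_\bu\mu$ meets $O(1)$ of the bumps of $F_{k'}$. Otherwise, split the measure into pieces of ratio $\asymp p^{-k'}$ and apply the previous case. In particular, $G_{k'}\ll\psi(k')^\alpha$.

Let $k\le k'$ and $\bu=\ome[p^{-k}\psi(k)]$. Let $\chi$ be the indicator of the event that the supports of $f_\bu\mu$ and $F_k$ meet. Then $F_k\ll\chi\le F_k^+$, where $F_k^+$ is defined like $F_k$ from a fixed, wider bump. Conditioning on $\bu$ and using \eqref{local}, we find that
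\[
\bE Y_kY_{k'}\le\bE F_kF_{k'}+\bE G_kG_{k'}\ll\bigl(\psi(k)^\alpha+p^{-\alpha(k'-k)}\bigr)\bE F_k^+.
\]
For each $k$, there are $O(k^{2\tau})$ indices $k'\ge k$ that are not distant. By the choice of $\tau$,
\[
k^{2\tau}\psi(k)^\alpha\le(k\psi(k)^d)^{2\tau}\ll\Psi(N)^{1/2}\qquad(k\le N).
\]
Applying \eqref{mean} to $F_k^+$, we conclude that
\begin{equation}\label{variance}
\bE\Bigl(\sum_{k\le N}Y_k\Bigr)^2\ll\Psi(N)^{3/2}.
\end{equation}

\subsection{Proof of the divergent part}

Let $N_j$ be the least integer with $\Psi(N_j)\ge j^4$. By \eqref{variance}, the probability that $|\sum_{k\le N_j}Y_k|>\Psi(N_j)^{9/10}$ is $O(j^{-6/5})$, which is summable. We also have $F_k\ge0$ and $\Psi(N_{j+1})/\Psi(N_j)\to1$. Together with \eqref{Gsum}, this shows that
\[
\sum_{k\le N}F_k(\bx)=\Bigl(2^{-d}\int\phi+o(1)\Bigr)\Psi(N)
\]
almost surely. Apply this to sequences of majorants and minorants of $\mathbf1_{(-1,1)^d}$ whose integrals tend to $2^d$. We obtain $R(N,\bx)\sim\Psi(N)$, and Theorems \ref{MainThm} and \ref{HomThm} are proved.

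\section{Counterexamples}

Here we prove Theorem \ref{Counter}.

\subsection{Resonant systems}

Call a point of $\Omega$ \emph{special} if
\[
r_i=10^{-a_i}2^{-b_i},\qquad w_1b_1+w_2b_2=0,
\]
for some integers $a_i$ and non-zero integers $b_i$. The point in (a) is special, with $(a_1,b_1)=(2,-2)$ and $(a_2,b_2)=(0,2)$. We show that the conclusion of the theorem holds at every special point.

Write $r_{\ome|n}=2^{-S_n}5^{-S_n'}$, so that
\[
x=\sum_{j\ge0:\ \ome_{j+1}=2}2^{-S_j}5^{-S_j'}.
\]
The walks $S_n$ and $S_n'$ have the same positive drift. Their difference is a centred walk on $\bZ$, with return times $T_1<T_2<\cdots$ to zero.

Since $r_1<w_1^4$, we can fix $\sigma>2$ with $\beta:=\sigma\log w_1/\log r_1<1/2$. The classical bound $\bP(T_1>n)\ll n^{-1/2}$, see \cite{Spi}, gives $\bE T_1^\beta<\infty$. By subadditivity and the strong law of large numbers, $T_i^\beta=O(i)$ almost surely.

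Fix $C\in\bN$. Call $i$ \emph{good} if $S_j,S_j'\le S_{T_i}+C$ for all $j\le T_i$. Reversing the word $\ome|T_i$ preserves its law, so
\[
\bP(i\text{ is not good})\le\eps_C:=\bP\bigl(\inf_j\min\{S_j,S_j'\}<-C\bigr),
\]
and $\eps_C\to0$ as $C\to\infty$. By Markov's inequality and Fatou's lemma, the good indices have upper density at least $1/2$ with probability at least $1-2\eps_C$. On that event, almost surely, $\sum_{i\text{ good}}T_i^{-\beta}=\infty$.

Let $\mathcal E_i$ be the event that $i$ is good and that the $\lceil\sigma\log T_i/\log(1/r_1)\rceil$ letters after time $T_i$ all equal $1$. It is decided by time $T_{i+1}$, since every excursion contains a letter $2$. For good $i$, its conditional probability given $\ome|T_i$ is $\asymp T_i^{-\beta}$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $\mathcal E_i$ occur with probability at least $1-2\eps_C$.

When $\mathcal E_i$ occurs, put $k=S_{T_i}+C$. The terms of $10^kx$ with $j<T_i$ are integers, and the others sum to $O_C(T_i^{-\sigma})$. Almost surely $k\asymp T_i$, so $\|10^kx\|<k^{-2}$ once $i$ is large. Letting $C\to\infty$ proves the claim, and with it (a).

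\subsection{Generic systems}

Special points are dense in $\Omega$. Indeed, as $\log2/\log10$ is irrational, the integers $b$ for which some $10^{-a}2^{-b}$ lies in a given open subinterval of $(0,1)$ have bounded gaps. We can therefore approximate $r_1$ and $r_2$ while making $-b_2/b_1$ as close as we like to $w_1/w_2$.

The set $\mathcal O_N=\{x:\|10^kx\|<k^{-2}\text{ for some }k\ge N\}$ is open, and $\mu$ depends weakly continuously on the parameters. The condition $\mu(\mathcal O_N)>1-1/N$ thus defines an open subset of $\Omega$, which is dense because it contains the special points. On the intersection of these subsets, $\mu(\bigcap_N\mathcal O_N)=1$.

Finally, resonance makes $\log r_1$, $\log r_2$ and $\log10$ linearly dependent over $\bQ$, and this happens only on a meagre set. This proves (b).

\begin{rem}\label{Mono}
Monotonicity cannot be dropped from Theorem \ref{MainThm} or Theorem \ref{HomThm}. By Baire's theorem, there is $s>0$ for which infinitely many $k$ satisfy $|2^ks-3^j|<1/100$ with some $j\in\bN$. For such $k$, every $x$ in the middle-third Cantor set has $\|2^ksx-1/2\|>1/10$. Put $\psi(k)=1/10$ for these $k$, and $\psi(k)=0$ otherwise. Then $\sum\psi(k)=\infty$. However, for the Cantor measure dilated by $s$, with $p=2$ and centres $1/2$, there are almost surely no solutions at all.
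\end{rem}

\begin{thebibliography}{99}

\bibitem{ABCY} D. Allen, S. Baker, S. Chow and H. Yu, \emph{A note on dyadic approximation in Cantor's set}, Indag. Math. \textbf{34} (2023), 190--197.

\bibitem{ACY} D. Allen, S. Chow and H. Yu, \emph{Dyadic approximation in the middle-third Cantor set}, Selecta Math. \textbf{29} (2023), Paper No. 11.

\bibitem{BW} A. Baker and G. W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{Bak} S. Baker, \emph{Approximating elements of the middle third Cantor set with dyadic rationals}, Israel J. Math. \textbf{266} (2025), 285--305.

\bibitem{BB} S. Baker and A. Banaji, \emph{Self-similar and self-conformal measures with slow Fourier decay}, arXiv:2602.05593.

\bibitem{BY} A. Banaji and H. Yu, \emph{Fourier transform of nonlinear images of self-similar measures: qualitative aspects}, arXiv:2606.09743.

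\bibitem{Ban} P. Bandi, \emph{Averaged Fourier estimates and dyadic approximation on the Cantor set}, arXiv:2606.27034.

\bibitem{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, J. Amer. Math. Soc. \textbf{39} (2026), 587--623.

\bibitem{BGKS} J. Bourgain, M. Z. Garaev, S. V. Konyagin and I. E. Shparlinski, \emph{On the hidden shifted power problem}, SIAM J. Comput. \textbf{41} (2012), 1524--1557.

\bibitem{BKS} J. Bourgain, S. V. Konyagin and I. E. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008), rnn090.

\bibitem{Cha} M.-C. Chang, \emph{Factorization in generalized arithmetic progressions and application to the Erd\H os--Szemer\'edi sum-product problems}, Geom. Funct. Anal. \textbf{13} (2003), 720--736.

\bibitem{CY} S. Chow and H. Yu, \emph{On a conjecture of Velani}, arXiv:2610.28839.

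\bibitem{DLWW} X.-R. Dai, B. Li, B. Wang and Y.-F. Wu, \emph{Metric results for dyadic approximation on the middle-third Cantor set}, arXiv:2606.25305.

\bibitem{Erd} P. Erd\H os, \emph{On the smoothness properties of a family of Bernoulli convolutions}, Amer. J. Math. \textbf{62} (1940), 180--186.

\bibitem{GSSY} D. Galicer, S. Saglietti, P. Shmerkin and A. Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, Nonlinearity \textbf{29} (2016), 2609--2640.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. \textbf{202} (2015), 427--479.

\bibitem{Kah} J.-P. Kahane, \emph{Sur la distribution de certaines s\'eries al\'eatoires}, M\'em. Soc. Math. France \textbf{25} (1971), 119--122.

\bibitem{Kha} O. Khalil, \emph{Exponential mixing via additive combinatorics}, arXiv:2305.00527.

\bibitem{LSV} J. Levesley, C. Salp and S. Velani, \emph{On a problem of K. Mahler: Diophantine approximation and Cantor sets}, Math. Ann. \textbf{338} (2007), 97--118.

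\bibitem{Mah} K. Mahler, \emph{Some suggestions for further research}, Bull. Austral. Math. Soc. \textbf{29} (1984), 101--108.

\bibitem{Pis} C. Pisot, \emph{R\'epartition (mod $1$) des puissances successives des nombres r\'eels}, Comment. Math. Helv. \textbf{19} (1946), 153--160.

\bibitem{PVZZ} A. D. Pollington, S. Velani, A. Zafeiropoulos and E. Zorin, \emph{Inhomogeneous Diophantine approximation on $M_0$-sets with restricted denominators}, Int. Math. Res. Not. (2022), 8571--8643.

\bibitem{Spi} F. Spitzer, \emph{Principles of Random Walk}, second edition, Springer, 1976.

\bibitem{Var} P. P. Varj\'u, \emph{Random walks in compact groups}, Doc. Math. \textbf{18} (2013), 1137--1175.

\end{thebibliography}

\end{document}
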